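\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mods}{\mathsf{mod}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Nil}{\mathsf{Nil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
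\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{$\tau$-perpendicular subcategories, stability, and change of the ambient algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G20, 16E20}
\keywords{$\tau$-tilting theory, perpendicular category, semistable module, Nil-group}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite-dimensional algebra $A$. We show that a wide subcategory of $\mods A$ is $\tau$-perpendicular exactly when it is functorially finite and is the category of semistable modules for an integral weight. We then disprove the conjecture of Buan and Hanson that a $\tau$-perpendicular subcategory is $\tau$-perpendicular in every $\tau$-perpendicular subcategory containing it. Over an algebraically closed field, we determine all counterexamples. More precisely, we decide, in terms of stability and low-degree $K$-theory, which wide subcategories of $\mods A$ become $\tau$-perpendicular when $\mods A$ is realized as a $\tau$-perpendicular subcategory of a larger module category.
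\end{abstract}

\tableofcontents

\section{Introduction}

A subcategory of the module category of a finite-dimensional algebra $A$ is \emph{wide} if it is closed under kernels, cokernels and extensions. Such subcategories arise from torsion classes \cite{IT,MS}, from King's stability conditions \cite{King}, and as perpendicular categories \cite{GL}. The last construction was adapted to the $\tau$-tilting theory of \cite{AIR} by Jasso \cite{Jasso}. The resulting \emph{$\tau$-perpendicular subcategories} are functorially finite and wide \cite{Jasso,DIRRT}, so they are again module categories. Over a hereditary algebra, every functorially finite wide subcategory is of this form \cite{IT}, but in general this fails \cite[Example~4.9]{BH}.

The main theorem of Buan and Hanson \cite[Theorem~4.5]{BH} characterizes $\tau$-perpendicular subcategories by means of functorially finite torsion classes. Our first main result removes the torsion classes from the characterization. A \emph{weight} is a homomorphism $\theta\colon K_0(\mods A)\to\mathbb Z$, and $\W_\theta$ denotes the category of $\theta$-semistable modules.

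\begin{theorem}[Theorem~\ref{thm:A}]\label{intro:A}
A wide subcategory $\V\subseteq\mods A$ is $\tau$-perpendicular if and only if it is functorially finite and $\V=\W_\theta$ for some weight $\theta$.
\end{theorem}

The ``only if'' part is known \cite{Yurikusa,BST}. The converse is closest to two results of Asai, who showed that $\theta$ lies in the $g$-fan if $\W_\theta=0$ (\cite{Asai1}, see also \cite[Section~2]{AI}), or if one of the torsion classes attached to $\theta$ satisfies a compactness condition \cite{Asai2}. Our hypothesis concerns $\W_\theta$ alone.

Suppose now that $\V\subseteq\W\subseteq\mods\Lambda$ are wide and that $\W$ is $\tau$-perpendicular. Buan and Hanson proved that if $\V$ is $\tau$-perpendicular in $\W$, then it is so in $\mods\Lambda$ \cite[Corollary~6.7]{BH}, and they conjectured the converse \cite[Conjecture~6.8]{BH}. Equivalently, the order on $\tau$-perpendicular subcategories studied by Barnard and Hanson \cite[Section~4]{BaH} should be inclusion. We show that this is false.

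\begin{theorem}[Theorem~\ref{thm:B}]\label{intro:B}
Over any field, there is a gentle algebra $\Lambda$ with four simple modules, and there are $\tau$-perpendicular subcategories $\V\subseteq\W$ of $\mods\Lambda$, such that $\V$ is not $\tau$-perpendicular in $\W$.
\end{theorem}

This raises the question of what the correct converse is. We call $\V\subseteq\mods A$ \emph{potentially $\tau$-perpendicular} if $\mods A$ can be realized as a $\tau$-perpendicular subcategory of some $\mods\Lambda$ in which $\V$ is $\tau$-perpendicular as well. Such a subcategory is functorially finite and wide, and is therefore the module category of an algebra $B$ which comes with a ring epimorphism $A\to B$. Our last main result is a complete description of these subcategories. We write $NK_1(R)$ for the kernel of $K_1(R[t])\to K_1(R)$.

\begin{theorem}[Theorem~\ref{thm:C} and Proposition~\ref{prop:trace}]\label{intro:C}
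Let the base field be algebraically closed, and let $\V=\mods B$ be a functorially finite wide subcategory of $\mods A$. Then $\V$ is potentially $\tau$-perpendicular if and only if the following hold.
\begin{enumerate}
\item There is a weight $\theta$ for which all simple objects of $\V$ are $\theta$-stable.
\item The dimension vectors of the simple objects of $\V$ are part of a basis of $K_0(\mods A)$.
\item The map $NK_1(A)\to NK_1(B)$ is surjective.
\end{enumerate}
Condition (3) is automatic if $B$ has finite global dimension. In characteristic zero, it may be replaced by the condition that $A\to B/[B,B]$ is surjective.
\end{theorem}

By Theorems~\ref{intro:A} and~\ref{intro:C}, the counterexamples to the conjecture are exactly the functorially finite wide subcategories which satisfy (1)--(3) and are not of the form $\W_\theta$. We do not know whether there is a counterexample in which $\Lambda$ has only three simple modules.

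Section~\ref{sec:background} collects what we need on two-term complexes and stability. Theorems~\ref{intro:A} and~\ref{intro:B} are proved in Sections~\ref{sec:stability} and~\ref{sec:counter}. In Section~\ref{sec:enlarge} we construct the larger algebra from a complex to which all endomorphisms of $B$ lift, and in Section~\ref{sec:lifting} we find such a complex. The proof of Theorem~\ref{intro:C} is completed in Section~\ref{sec:classification}, and the last section contains examples.

\section{Two-term complexes and stability}\label{sec:background}

In this section, we fix notation and state the results we quote. Algebras are finite-dimensional over a field $K$, modules are finitely generated left modules, functors are $K$-linear, and paths are composed from right to left. We write $\K(A)$ for the homotopy category of bounded complexes over $\proj A$, viewed inside $\mathcal D^b(\mods A)$.

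A \emph{two-term} complex is a complex of projectives $X=(X^{-1}\to X^0)$. For a module $Z$, the map
\[
\Hom(X^0,Z)\longrightarrow\Hom(X^{-1},Z)
\]
has kernel $\Hom(X,Z)=\Hom(H^0X,Z)$ and cokernel $\Hom(X,Z[1])$. The modules $Z$ for which it is bijective form a wide subcategory $\J(X)$. If $X'$ is also two-term, then $\Hom(X,X'[1])=\Hom(X,H^0X'[1])$. Since $\Hom(X,-[1])$ is right exact on modules, this gives
\begin{equation}\label{eq:gen}
\Hom(X,X'[1])=0\ \Longrightarrow\ \Hom(X,Z[1])=0\text{ for all }Z\in\Gen H^0X'.
\end{equation}
We call $X$ \emph{presilting} if $\Hom(X,X[1])=0$. By \cite[Proposition~2.4 and Theorem~3.2]{AIR}, the \emph{$\tau$-perpendicular subcategories} are precisely the categories $\J(X)$ with $X$ two-term presilting.

\begin{theorem}\cite[Theorem~4.5 and Lemma~4.4]{BH}\label{thm:BH}
A wide subcategory is $\tau$-perpendicular if and only if it equals $\T\cap\F$ for a functorially finite torsion class $\T$ and a functorially finite torsion-free class $\F\supseteq\T^\perp$. A Serre subcategory of a $\tau$-perpendicular subcategory is $\tau$-perpendicular.
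\end{theorem}

Let $\theta$ be a weight. A module $Z$ is \emph{$\theta$-semistable} if $\theta(Z)=0$ and $\theta(U)\le0$ for all submodules $U$. These modules form a wide subcategory $\W_\theta$, whose simple objects are called \emph{$\theta$-stable}. A two-term complex $X$ has the weight
\[
\theta_X(Z)=\dim\Hom(X,Z)-\dim\Hom(X,Z[1]).
\]
The following is known \cite{Yurikusa,BST}, and we include the short proof.

\begin{lemma}\label{lem:serre}
For a two-term complex $X$, the category $\J(X)$ is a Serre subcategory of $\W_{\theta_X}$. If $X$ is presilting, then the two are equal.
\end{lemma}

\begin{proof}
If $U\subseteq Z\in\J(X)$, then $\Hom(X,U)=0$. Hence $\theta_X(U)\le0$, with equality if and only if $U\in\J(X)$. This proves the first statement. Now let $X$ be presilting, let $Z\in\W_{\theta_X}$, and let $U$ be the trace of $H^0X$ in $Z$. By \eqref{eq:gen}, we have $\dim\Hom(X,Z)=\theta_X(U)\le0$. As $\theta_X(Z)=0$, also $\Hom(X,Z[1])=0$.
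\end{proof}

We will also use a consequence of the theory of semi-invariants, due to Asai--Iyama and Fei.

\begin{theorem}\cite[Theorem~4.3]{AI}\cite{Fei}\label{thm:AI}
Let $K$ be algebraically closed and let $Z\in\W_\theta$. Then there are $m\ge1$ and a two-term complex $f$ with $\theta_f=m\theta$ and $Z\in\J(f)$.
\end{theorem}

Finally, let $\V\subseteq\mods A$ be a functorially finite wide subcategory. There is a ring epimorphism $A\to B$, with $B$ finite-dimensional, for which restriction of scalars identifies $\mods B$ with $\V$; see \cite[Section~4]{MS}. The functor $B\otimes_A-$ is left adjoint to the inclusion of $\V$, and $\Ext^1_A(B,\V)=0$ because $\V$ is closed under extensions. We write
\[
\pi=B\otimes_A-\colon\K(A)\to\K(B).
\]
For $Z\in\V$ we have $\Hom(X,Z[i])=\Hom(\pi X,Z[i])$. In particular, a two-term complex $X$ satisfies $\pi X=0$ if and only if $\V\subseteq\J(X)$.

\section{Characterizing $\tau$-perpendicular subcategories by stability}\label{sec:stability}

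In this section, we prove Theorem~\ref{intro:A}. We bound chains in a tilted heart by means of an integral weight, as in the case $\W_\theta=0$; compare \cite{Bridgeland,Asai1}. The new point is that functorial finiteness controls those chains which the weight does not detect.

\begin{theorem}[Theorem~\ref{intro:A}]\label{thm:A}
Let $\V\subseteq\mods A$ be a wide subcategory. Then the following are equivalent.
\begin{enumerate}
\item $\V$ is $\tau$-perpendicular.
\item $\V$ is functorially finite and $\V=\W_\theta$ for some weight $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\implies2)$: This follows from \cite{Jasso,DIRRT} and Lemma~\ref{lem:serre}.

$(2\implies1)$: Put
\begin{align*}
\T&=\{Z\mid\theta(Q)\ge0\text{ for all quotients }Q\text{ of }Z\},\\
\F&=\{Z\mid\theta(U)\le0\text{ for all submodules }U\text{ of }Z\}.
\end{align*}
By \cite[Section~3.1]{BKT}, $\T$ is a torsion class, $\F$ is a torsion-free class, and $\T^\perp$ consists of the modules all of whose nonzero submodules have negative weight. Thus $\T^\perp\subseteq\F$ and $\V=\T\cap\F$. By Theorem~\ref{thm:BH}, it suffices to show that $\T$ and $\F$ are functorially finite. The standard duality takes $\F$ to the class $\T$ for $A^{\mathrm{op}}$ and $-\theta$, so we need only treat $\T$.

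Let $\HH\subseteq\mathcal D^b(\mods A)$ be the heart consisting of the complexes $Z$ with $H^0Z\in\T$, with $H^{-1}Z\in\T^\perp$, and with no other cohomology. A torsion class is functorially finite if this heart is a length category; see \cite[Theorem~6.1]{KY} and \cite[Theorem~3.2]{AIR}, or \cite[Section~4]{BY}. We show that $\HH$ is a length category.

The function $\theta(Z)=\theta(H^0Z)-\theta(H^{-1}Z)$ is additive on $\HH$, takes values in $\mathbb Z_{\ge0}$, and vanishes exactly on $\V$. Hence $\V$ is a Serre subcategory of $\HH$. Since $\V$ is functorially finite, it has a projective generator $G$ and an injective cogenerator $I$. Let $Z\in\HH$ and $V\in\V$, and write $\ell(V)$ for the length of $V$ in $\V$. If $V$ is a subobject of $Z$ in $\HH$, then
\[
\ell(V)\le\dim\Hom(G,V)\le\dim\Hom(G,Z)<\infty.
\]
If $V$ is a quotient of $Z$, then likewise $\ell(V)\le\dim\Hom(Z,I)<\infty$.

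Now consider a monotone chain $(Z_i)$ of subobjects of $Z$. The integers $\theta(Z_i)$ are monotone and lie between $0$ and $\theta(Z)$, so they are constant for $i\ge n$, say. If the chain is ascending, then the $Z_i/Z_n$ are subobjects of $Z/Z_n$ lying in $\V$. If it is descending, then the $Z_n/Z_i$ are quotients of $Z_n$ lying in $\V$. In both cases their lengths are bounded, so the chain stabilizes.
\end{proof}

\begin{remark}\label{rem:positive}
Let $\V=\J(N)$ and $\W$ be $\tau$-perpendicular in $\mods\Lambda$, with $\V\subseteq\W$. The simple objects of $\V$ are stable in $\W$ for the restriction of $\theta_N$. So $\V$ is a Serre subcategory of the corresponding semistable subcategory of $\W$. By Theorems~\ref{thm:A} and~\ref{thm:BH}, the conjecture of Buan and Hanson holds for $\V\subseteq\W$ whenever this semistable subcategory is functorially finite.
\end{remark}

\section{A counterexample}\label{sec:counter}

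In this section, $\Lambda$ is the gentle algebra given by
\[
\begin{tikzcd}
1\arrow[r,"a"]\arrow[rr,bend left=40,"d"]&2\arrow[r,"b"]\arrow[rr,bend right=40,"e"']&3\arrow[r,"c"]&4
\end{tikzcd}
\qquad\qquad ea=0=cd.
\]
Let $L$ and $L'$ be the representations of dimension vector $(1,1,1,1)$ given by
\[
L\colon\ a=b=c=1,\ d=e=0,\qquad\qquad L'\colon\ b=d=e=1,\ a=c=0.
\]

\begin{theorem}[Theorem~\ref{intro:B}]\label{thm:B}
Let $\W$ be the category of $\Lambda$-modules on which the arrow $b$ is an isomorphism, and let $\V=\add L\subseteq\W$. Then $\V$ and $\W$ are $\tau$-perpendicular in $\mods\Lambda$, but $\V$ is not $\tau$-perpendicular in $\W$.
\end{theorem}

\begin{proof}
A nonzero path $p$ from $i$ to $j$ defines a two-term complex $X_p=(P(j)\to P(i))$, and $\J(X_p)$ consists of the representations on which $p$ is an isomorphism. The space $\Hom(X_p,X_q[1])$ is spanned by the paths from the source of $q$ to the target of $p$, and a path is zero in this space if it begins with $q$ or ends with $p$.

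The only path from $2$ to $3$ is $b$. Hence $X_b$ is presilting, and $\W=\J(X_b)$ is $\tau$-perpendicular.

Next, let $N=X_a\oplus X_c\oplus X_{cba}$. The nonzero paths from $\{1,3\}$ to $\{2,4\}$ are $a$, $cba$ and $c$. The path $a$ occurs only for $p=a$, and it ends with $p$. The path $cba$ occurs for $p\in\{c,cba\}$, and it ends with $p$. The path $c$ occurs only for $q=c$, and it begins with $q$. So $N$ is presilting. A representation lies in $\J(N)$ if and only if $a$, $b$ and $c$ are isomorphisms, and the relations then force $d=e=0$. Hence $\V=\J(N)$ is $\tau$-perpendicular.

Both $L$ and $L'$ lie in $\W$. A submodule of either one lies in $\W$ if and only if its support contains both or neither of $2$ and $3$. In both cases, the nonzero submodules with this property are those with support
\[
\{4\},\qquad\{2,3,4\},\qquad\{1,2,3,4\}.
\]
So $L$ and $L'$ are uniserial in $\W$, with the same composition factors in the same order. It follows that any weight on $\W$ which makes $L$ semistable also makes $L'$ semistable. Since $L'\notin\V$, Lemma~\ref{lem:serre}, applied in $\W$, shows that $\V$ is not $\tau$-perpendicular in $\W$.
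\end{proof}

\begin{remark}
In the $\tau$-cluster morphism category of $\Lambda$ \cite[Definition~6.1]{BH}, there is thus no morphism from $\W$ to $\V$, although $\V\subseteq\W$.
\end{remark}

\section{Enlarging the algebra}\label{sec:enlarge}

In this section, we give a general method for producing counterexamples. Let $\V=\mods B$ be a functorially finite wide subcategory of $\mods A$.

\begin{definition}
\begin{enumerate}
\item A subcategory of $\mods A$ is \emph{potentially $\tau$-perpendicular} if there are an algebra $\Lambda$ and a fully faithful exact functor $\iota\colon\mods A\to\mods\Lambda$ under which the essential images of both $\mods A$ and the subcategory are $\tau$-perpendicular.
\item A complex $X\in\K(A)$ is \emph{full} if $\pi X\cong B$ and $\pi\colon\End(X)\to\End(\pi X)$ is surjective.
\end{enumerate}
\end{definition}

The algebra below is built inside the category of morphisms between projectives. Its modules resemble the gluing data of MacPherson and Vilonen \cite{MV}.

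\begin{proposition}\label{prop:enlarge}
Let $X$ and $F$ be two-term complexes, with $X$ full and $\pi F=0$. Suppose that
\[
g=(g_X,g_F)\colon A\to X\oplus F
\]
is a left $\add(X\oplus F)$-approximation in $\K(A)$ and that $\pi g_X$ is an isomorphism. Then $\V$ is potentially $\tau$-perpendicular.
\end{proposition}

\begin{proof}
Put $Y=X\oplus F$. For $P\in\proj A$, let $\wh P$ be the two-term complex $P\xrightarrow{1}P$. Let $\A=\add(\wh A\oplus Y)$, formed in the category of complexes and chain maps, \emph{not} up to homotopy. Let $\Lambda=\End_\A(\wh A\oplus Y)^{\mathrm{op}}$. We identify $\proj\Lambda$ with $\A$, and $\mods\Lambda$ with the category of contravariant functors $\A\to\mods K$.

For $U\in\A$ with differential $d$, there are natural maps
\[
b_U=(1,d)\colon\wh{U^{-1}}\to U,\qquad a_U=(d,1)\colon U\to\wh{U^0}.
\]
Every map $\wh P\to U$ factors uniquely through $b_U$, and every map $U\to\wh P$ factors through $a_U$. Define $\rho\colon\A\to\proj A$ by $\rho U=U^{-1}$, and define an exact functor $\iota$ by $\iota Z=\Hom_A(\rho(-),Z)$. For any bounded complex $C$ over $\A$, we then have
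\begin{equation}\label{eq:adj}
\Hom(C,\iota Z[i])=\Hom(\rho C,Z[i]).
\end{equation}

\emph{Step 1: $\iota$ is fully faithful with $\tau$-perpendicular image.} Regard $b_Y$ as a two-term complex $M$ over $\Lambda$. It is presilting, since every map $\wh{Y^{-1}}\to Y$ factors through $b_Y$. A functor $\Phi$ lies in $\J(M)$ if and only if $\Phi(b_Y)$ is bijective, or equivalently if all $\Phi(b_U)$ are bijective. The functors $\iota Z$ have this property, and $\iota Z(\wh A)=Z$. Conversely, for $\Phi\in\J(M)$, the maps $\Phi(b_U)$ form an isomorphism $\Phi\cong\iota(\Phi(\wh A))$ which is natural in $\Phi$. So $\iota$ is an equivalence $\mods A\to\J(M)$.

\emph{Step 2: a presilting complex $N$ with $\iota\V\subseteq\J(N)$.} For $U\in\{X,F,Y\}$, let $\wt U$ be $a_U$, regarded as a two-term complex over $\Lambda$. We regard $\wh A$ as a complex over $\Lambda$ concentrated in degree zero. Then $\rho\wt U=U$ and $\rho\wh A=A$. The factorization property of $a_Y$ shows that $\wh A\oplus\wt Y$ is presilting. The factorization property of $b_Y$ shows that $\rho$ induces a bijection
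\[
\Hom_{\K(\Lambda)}(\wh A,\wt Y)\to\Hom_{\K(A)}(A,Y).
\]
Moreover, a chain map $z\colon U\to U$ gives a chain map $\wt z=(z,\wh{z^0})\colon\wt U\to\wt U$ with $\rho\wt z=z$. It follows that the map $\wt g\colon\wh A\to\wt Y$ corresponding to $g$ is a left $\add\wt Y$-approximation. Its cone is a two-term complex
\[
G=(\wh A\oplus Y\to\wh{Y^0}).
\]
The long exact sequences of the triangle $\wh A\to\wt Y\to G\to\wh A[1]$ give first $\Hom(G,\wt Y[1])=0$, by the approximation property, and then $\Hom(\wt Y\oplus G,G[1])=0$. Hence $N=\wt F\oplus G$ is presilting. Now $\rho N$ is the direct sum of $F$ and the cone of $g$, so $\pi\rho N=0$. By \eqref{eq:adj}, we obtain $\iota\V\subseteq\J(N)$.

\emph{Step 3: $\iota\V$ is a Serre subcategory of $\J(N)$.} By Step 1, $\iota\V$ is closed under extensions. So it suffices to show that $\iota S$ is simple in $\J(N)$ whenever $S$ is simple in $\V$. For $\Phi\in\J(N)$, the triangle above gives a natural isomorphism $\Hom(\wt X,\Phi)\cong\Phi(\wh A)$. If this space is zero, then $\Phi(\wh{Y^0})=0$, so $\Phi(Y)=0$ because $\Phi\in\J(G)$, and hence $\Phi=0$. Thus $\Hom(\wt X,-)$ is exact on $\J(N)$ and kills no nonzero object.

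Let $\Phi\subseteq\iota S$ with $\Phi\in\J(N)$. The subspace
\[
\Hom(\wt X,\Phi)\subseteq\Hom(\wt X,\iota S)=\Hom(X,S)=\Hom_B(\pi X,S)
\]
is stable under all the maps $\wt z$, so it is an $\End(X)$-submodule. Since $X$ is full, the right-hand side is a simple $\End(X)$-module. Therefore $\Phi=0$ or $\Phi=\iota S$.

By Theorem~\ref{thm:BH}, we conclude that $\iota\V$ is $\tau$-perpendicular.
\end{proof}

\section{Lifting endomorphisms}\label{sec:lifting}

The goal of this section is to verify the hypothesis of Proposition~\ref{prop:enlarge}. For an algebra $R$, let $\Nil(R)$ be the exact category of pairs $(P,x)$, where $P\in\proj R$ and $x$ is a nilpotent endomorphism of $P$. There is a natural isomorphism
\begin{equation}\label{eq:nil}
K_0(\Nil(R))\cong K_0(\proj R)\oplus NK_1(R),\qquad(P,x)\mapsto([P],[1-xt]),
\end{equation}
and $NK_1(R)=0$ if $R$ has finite global dimension; see \cite[Chapter~III, Section~3]{Weibel}.

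Throughout this section, we assume that $K$ is algebraically closed, that $\V=\mods B$ is functorially finite and wide, that all simple objects of $\V$ are $\theta$-stable for one weight $\theta$, and that $K_0(\Nil(A))\to K_0(\Nil(B))$ is surjective. We write $\C$ for the thick subcategory of objects $F\in\K(A)$ with $\pi F=0$.

We begin with two lemmas which supply enough objects of $\C$. The first uses Cohn's rational closure \cite{Cohn}.

\begin{lemma}\label{lem:rational}
Let $P,P'\in\proj A$. Every $B$-linear map $\pi P\to\pi P'$ has the form $\pi\beta\,(\pi\gamma)^{-1}\pi\alpha$, where $\alpha,\beta,\gamma$ are maps in $\proj A$ and $\pi\gamma$ is invertible.
\end{lemma}

\begin{proof}
Call maps of this form rational. Sums of rational maps are rational, as one sees using block diagonal matrices. So are composites, because, omitting $\pi$,
\[
\beta_1\gamma_1^{-1}\alpha_1\,\beta_2\gamma_2^{-1}\alpha_2=
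\begin{pmatrix}\beta_1&0\end{pmatrix}
\begin{pmatrix}\gamma_1&-\alpha_1\beta_2\\0&\gamma_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\\alpha_2\end{pmatrix}.
\]
Hence $R=\{u(1)\mid u\colon B\to B\text{ rational}\}$ is a subalgebra of $B$ containing the image of $A$. Writing projectives as summands of free modules, a map is rational if and only if its matrix has entries in $R$. We must show that $R=B$.

Apply Theorem~\ref{thm:AI} to the direct sum of the simple objects of $\V$. This gives a two-term complex $f$ with $\V\subseteq\J(f)\subseteq\W_\theta$. The simple objects of $\V$ are stable, so $\V$ is a Serre subcategory of $\J(f)$. The differential of $\pi f$ is invertible with rational inverse, so $R\otimes_Af$ is contractible. This means that the $A$-submodule $R\subseteq B$ lies in $\J(f)$, and hence in $\V$. It is therefore a $B$-submodule of $B$. As it contains $1$, it equals $B$.
\end{proof}

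\begin{lemma}\label{lem:cover}
Let $Z\in\mods A$ with $B\otimes_AZ=0$. Then there are a two-term complex $F\in\C$ and a surjection $H^0F\to Z$. The analogous statement holds for right modules.
\end{lemma}

\begin{proof}
Let $\sigma\colon P'\to P$ be a projective presentation of $Z$. Then $\pi\sigma$ is surjective, so it has a section $\pi\beta(\pi\gamma)^{-1}\pi\alpha$, say with $\gamma\colon Q\to Q'$. Let $F$ be the complex
\[
\begin{pmatrix}0&\sigma\beta\\\alpha&\gamma\end{pmatrix}\colon P\oplus Q\to P\oplus Q'.
\]
After applying $\pi$, the Schur complement of $\pi\gamma$ is $-1$. So $F\in\C$. The projection $P\oplus Q'\to P$ induces a surjection $H^0F\to Z$. Finally, Lemma~\ref{lem:rational} for right modules follows by applying $\Hom_A(-,A)$, so the same proof works on that side.
\end{proof}

A \emph{modification} of $X\in\K(A)$ is a morphism $s\colon X\to X'$ or $s\colon X'\to X$, with cone in $\C$, such that for each $z\in\End(X)$ there is some $z'\in\End(X')$ which is compatible with $z$ along $s$. A modification of a full complex is full. For any $F\in\C$, a triangle
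\begin{equation}\label{eq:mod}
F'\longrightarrow X\xrightarrow{\ s\ }X'\longrightarrow F'[1]
\end{equation}
whose first map is a right $\add F$-approximation defines a modification $s$, since endomorphisms of $X$ lift to $F'$. This modification kills every map $F\to X$.

\begin{lemma}\label{lem:truncate}
Let $X\in\K(A)$ with $\pi X\cong B$.
\begin{enumerate}
\item There is a modification $X\to X'$ with $X'$ concentrated in degrees $\le0$.
\item If $X$ is concentrated in degrees $\le0$, then there is a modification $X'\to X$, with $X'$ two-term, through which every map $A\to X$ factors.
\item If $X$ is concentrated in degrees $\le0$ and $H^0X\to H^0(\pi X)$ is surjective, then there is a two-term complex $F\in\C$ such that every $u\colon A\to X$ with $\pi u=0$ factors through $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the top degree of $X$ is $n\ge1$. Then $B\otimes_AH^nX=H^n(\pi X)=0$. By Lemma~\ref{lem:cover}, there are a two-term complex $F\in\C$ and a surjection $H^0F\to H^nX$, and this lifts to a chain map $F[-n]\to X$. Apply \eqref{eq:mod} to $F[-n]$. The cone $X'$ is concentrated in degrees $\le n$ and has $H^nX'=0$, so it is isomorphic to a complex concentrated in degrees $\le n-1$. Now iterate.

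(2) Suppose that $X$ is concentrated in degrees $-n,\dots,0$, with $n\ge2$. Apply the step just described to the complex of right modules $\Hom_A(X,A)$, which lies in degrees $0,\dots,n$. The new terms of the cone lie in degrees $n-2$ and $n-1$, so the cone is isomorphic to a complex in degrees $0,\dots,n-1$. Dualizing back gives a triangle $X'\to X\to E\to X'[1]$, in which $X'\to X$ is a modification, $X'$ lies in degrees $-n+1,\dots,0$, and $E$ lies in degrees $-n$ and $-n+1$. In particular $\Hom(A,E)=0$. Now iterate.

(3) Let $Z$ be the kernel of the surjection $H^0X\to H^0(\pi X)=B\otimes_AH^0X\cong B$. This surjection becomes bijective under $\Hom(-,V)$ for $V\in\V$, and $\Ext^1_A(B,V)=0$. Hence $\Hom(Z,\V)=0$, that is, $B\otimes_AZ=0$. Lemma~\ref{lem:cover} gives a chain map $F\to X$ whose image on $H^0$ is $Z$.
\end{proof}

Let $\Q=\K(A)/\C$ be the Verdier quotient. We will use the following observation.
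\begin{itemize}
\item[$(*)$] Suppose given finitely many morphisms $\varphi_j$ in $\Q$ and finitely many morphisms $u_k$ in $\K(A)$, all with target $X$, such that each $u_k$ vanishes in $\Q$. Then there is a modification $s\colon X\to X'$ such that each $s\varphi_j$ comes from $\K(A)$ and each $su_k$ is zero.
\end{itemize}
Indeed, write $\varphi_j=s_j^{-1}\psi_j$, where $s_j$ has cone $F_j[1]\in\C$, and factor $u_k$ through some $F'_k\in\C$. Apply \eqref{eq:mod} to the direct sum of all $F_j$ and $F_k'$. Then $s$ factors through each $s_j$ and kills each $u_k$.

Let $\PP\subseteq\Q$ be the full subcategory of direct summands of the objects $A^n$. Full faithfulness in the next lemma is a version of a result of Neeman and Ranicki \cite{NR} on universal localizations.

\begin{lemma}\label{lem:equiv}
The functor $\pi$ induces an equivalence $\PP\to\proj B$.
\end{lemma}

\begin{proof}
The map $\End_\Q(A)\to\End_B(B)$ is surjective by Lemma~\ref{lem:rational}. Let $\varphi$ be in its kernel. Write $\varphi$, as well as preimages of a basis of $\End_B(B)$, as fractions with a common denominator $s\colon A\to X$, say $\varphi=s^{-1}u$. Then $H^0X\to H^0(\pi X)$ is surjective, and by Lemma~\ref{lem:truncate}(1) we may assume that $X$ lies in degrees $\le0$. By Lemma~\ref{lem:truncate}(3), $u$ factors through an object of $\C$, so $\varphi=0$. Thus $\pi$ is fully faithful on $\PP$.

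Let $P\in\proj B$. Since $K_0(\proj A)\to K_0(\proj B)$ is surjective, we have $P\oplus\pi P_1\cong\pi P_0$ for some $P_0,P_1\in\proj A$. The inclusion of $\pi P_1$ comes from a split monomorphism $P_1\to P_0$ in $\Q$. Its cone lies in $\PP$ and is sent to $P$.
\end{proof}

A \emph{system} $(P;x_1,\dots,x_m)$ consists of $P\in\proj B$ and endomorphisms $x_i$ of $P$. A \emph{lift} of it consists of a complex $X$ lying in $\PP$, endomorphisms $z_i$ of $X$ in $\K(A)$, and an isomorphism $\pi X\cong P$ taking $\pi z_i$ to $x_i$. Any modification of $X$ gives another lift. Exact sequences of systems are defined in the evident way, and they split over $B$.

\begin{lemma}\label{lem:23}
Let $0\to(P';x_i')\to(P;x_i)\to(P'';x_i'')\to0$ be an exact sequence of systems. If two of its terms have lifts, then so does the third.
\end{lemma}

\begin{proof}
Suppose that the first two terms have lifts $(X';z_i')$ and $(X;z_i)$. By Lemma~\ref{lem:equiv} and $(*)$, after modifying $X$ we may assume that the inclusion comes from some $\psi\colon X'\to X$ in $\K(A)$. The maps $\psi z_i'-z_i\psi$ vanish in $\Q$, so after a second modification they vanish in $\K(A)$. The cone $X''$ of $\psi$ then has endomorphisms $z_i''$ compatible with the $z_i$. In $\Q$, the map $\psi$ is a split monomorphism and $X\to X''$ is its cokernel. So $(X'';z_i'')$ is a lift of the third term.

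If the last two terms have lifts, we argue in the same way, modifying $X''$ and taking the shifted cone of $X\to X''$.

Suppose that the outer terms have lifts. Write $P=P'\oplus P''$, so that each $x_i$ is triangular with an off-diagonal entry $c_i\colon P''\to P'$. After modifying $X'$, all $c_i$ come from maps $X''\to X'$ in $\K(A)$. Then $X'\oplus X''$ carries a lift of the middle term.
\end{proof}

The next proof follows Thomason's argument for dense subcategories \cite{Thomason}.

\begin{lemma}\label{lem:one}
Every system $(P;x)$ with a single endomorphism has a lift.
\end{lemma}

\begin{proof}
Decomposing $P$ into generalized eigenspaces and subtracting scalars, we may assume that $x^n=0$ for some $n\ge1$. We view objects of $\Nil(B)$ as $B[t]$-modules, so that $(P,x)$ is the cokernel of $t-x$ on $P[t]$.

We first show that $(P,x)$ is a direct summand of an object with a lift. The module $P[t]/t^n$ has a lift, since $P$ lies in the image of $\PP$ and $t$ acts by a scalar matrix. Let $q=\sum_{i=0}^{n-1}t^ix^{n-1-i}$, so that $(t-x)q=t^n$. One column operation and one row operation transform
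\[
\begin{pmatrix}t^n&t-x\\0&t^n\end{pmatrix}\qquad\text{into}\qquad\begin{pmatrix}0&t-x\\-qt^n&0\end{pmatrix}.
\]
The cokernel of the first matrix on $P[t]^2$ is an extension of $P[t]/t^n$ by itself, so it has a lift by Lemma~\ref{lem:23}. The second matrix shows that this cokernel has $(P,x)$ as a direct summand.

Call $E,E'\in\Nil(B)$ equivalent if $E\oplus L\cong E'\oplus L'$ for some $L,L'$ which have lifts. By the previous paragraph, the equivalence classes form a group $\Gamma$ under direct sum. Let $0\to E'\to E\to E''\to0$ be exact, and choose $D',D''$ such that $E'\oplus D'$ and $E''\oplus D''$ have lifts. Then $E\oplus D'\oplus D''$ has a lift by Lemma~\ref{lem:23}, so $[E]=[E']+[E'']$ in $\Gamma$. Thus $\Gamma$ is a quotient of $K_0(\Nil(B))$. Objects induced from $\Nil(A)$ have lifts, so our standing assumption gives $\Gamma=0$. Hence $(P,x)\oplus L\cong L'$, where $L$ and $L'$ have lifts, and Lemma~\ref{lem:23} applies.
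\end{proof}

To pass from one endomorphism to several, we imitate Lazard elimination in free Lie algebras \cite{Reutenauer}.

\begin{lemma}\label{lem:lazard}
Let $(P;x,y_1,\dots,y_m)$ be a system, and let $\mu\in K[t]$ be monic of degree $n\ge1$ with $\mu(x)=0$. If the system formed by all $y_jx^k$, for $1\le j\le m$ and $0\le k<n$, has a lift, then so does $(P;x,y_1,\dots,y_m)$.
\end{lemma}

\begin{proof}
Let $E=P[t]/(\mu)=\bigoplus_{k<n}Pt^k$. Let $\eta\colon P\to E$ be the inclusion of $Pt^0$, and define $\varepsilon\colon E\to P$ by $pt^k\mapsto x^k(p)$. Consider the system $(E;t,\eta y_1\varepsilon,\dots,\eta y_m\varepsilon)$. The entries of its matrices are scalars or maps $y_jx^k$, so it has a lift. The map $\varepsilon$ is a surjection from this system to $(P;x,y_1,\dots,y_m)$. On the kernel, all endomorphisms except the first are zero, so the kernel has a lift by Lemma~\ref{lem:one}. Now apply Lemma~\ref{lem:23}.
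\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:lift}
There exist $X$, $F$ and $g$ as in Proposition~\ref{prop:enlarge}.
\end{proposition}

\begin{proof}
Let $P$ be a basic projective generator of $\mods B$, and let $\mathfrak r=\rad\End(P)$. We claim that every system on $P$ with endomorphisms in $\mathfrak r^d$, where $d\ge1$, has a lift. This is clear when $\mathfrak r^d=0$. We use downward induction on $d$ and, for fixed $d$, induction on the number of endomorphisms outside $\mathfrak r^{d+1}$. If $x$ is one of these and the $y_j$ are the remaining members of the system, then $y_jx^k\in\mathfrak r^{d+1}$ for $k\ge1$. So the system $(y_jx^k)$ has fewer members outside $\mathfrak r^{d+1}$, and Lemma~\ref{lem:lazard} proves the claim.

The algebra $\End(P)/\mathfrak r$ is a product of copies of the infinite field $K$, so it is generated by the class of one element $x$. Let $y_1,\dots,y_m$ be a basis of $\mathfrak r$. All $y_jx^k$ lie in $\mathfrak r$, so the claim and Lemma~\ref{lem:lazard} give a lift $X_0$ of $(P;x,y_1,\dots,y_m)$. Then $\End(X_0)\to\End(P)$ is surjective. Now $B$ is a direct summand of some $P^n$. Idempotents lift along surjections of finite-dimensional algebras and split in $\K(A)$. So a direct summand $X$ of $X_0^n$ is full, and it lies in $\PP$.

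By Lemma~\ref{lem:equiv}, there is an isomorphism $A\to X$ in $\Q$. By $(*)$, we may assume that it comes from a map $g_X$ in $\K(A)$. By Lemma~\ref{lem:truncate}(1) and (2), we may further assume that $X$ is two-term. Since $X$ is full, every map $B\to\pi X$ has the form $\pi(zg_X)$ with $z\in\End(X)$. In particular, Lemma~\ref{lem:truncate}(3) applies and gives a two-term complex $F_0\in\C$. Let $g_F\colon A\to F$ be a left $\add F_0$-approximation.

It remains to check that $g=(g_X,g_F)$ is a left $\add(X\oplus F)$-approximation. Every map $A\to F$ factors through $g_F$. Given $u\colon A\to X$, choose $z$ with $\pi(u-zg_X)=0$. Then $u-zg_X$ factors through $F_0$, and hence through $g_F$.
\end{proof}

\section{Potentially $\tau$-perpendicular subcategories}\label{sec:classification}

In this section, $K$ is algebraically closed. We complete the proof of Theorem~\ref{intro:C}, starting with the obstruction.

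\begin{lemma}\label{lem:necessary}
If $\V=\mods B$ is $\tau$-perpendicular in $\mods A$, then $K_0(\Nil(A))\to K_0(\Nil(B))$ is surjective.
\end{lemma}

\begin{proof}
Write $\V=\J(N)$ with $N$ two-term presilting. Consider the Bongartz triangle
\[
A\xrightarrow{\ g\ }X\longrightarrow N'\longrightarrow A[1],
\]
whose last map is a right $\add N$-approximation. Then $X$ is two-term, $\Hom(N,X[1])=0$, and $\pi g$ is an isomorphism. We show that $X$ is full, as is implicit in \cite{Jasso}. Let $U$ be the trace of $H^0N$ in $H^0X$. By \eqref{eq:gen}, the functor $\Hom(N,-[1])$ vanishes on $U$ and on $H^0X/U$, and it follows that $H^0X/U\in\V$. As $\Hom(U,\V)=0$, we get $H^0X/U=B\otimes_AH^0X$. So every map $B\to\pi X$ comes from a map $A\to X$. The latter factors through $g$, because $\Hom(N',X[1])=0$. Hence $X$ is full.

Let $(P,x)\in\Nil(B)$, and choose $P'$ with $P\oplus P'\cong B^n$. Lift $x\oplus1_{P'}$ to a chain map $z\colon X^n\to X^n$. By Fitting's lemma, $X^n=X_0\oplus X_1$ as complexes, with $z$ nilpotent on $X_0$ and invertible on $X_1$. Then
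\[
0\to(\pi X_0^{-1},\pi z)\to(\pi X_0^0,\pi z)\to(P,x)\to0
\]
is exact, so the class of $(P,x)$ lies in the image.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:C}]\label{thm:C}
A wide subcategory $\V\subseteq\mods A$ is potentially $\tau$-perpendicular if and only if it is functorially finite, say $\V=\mods B$, and the following hold.
\begin{enumerate}
\item There is a weight $\theta$ for which all simple objects of $\V$ are $\theta$-stable.
\item The dimension vectors of the simple objects of $\V$ are part of a basis of $K_0(\mods A)$.
\item The map $NK_1(A)\to NK_1(B)$ is surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $K_0(\proj A)\to K_0(\proj B)$ is dual to $K_0(\V)\to K_0(\mods A)$, so it is surjective if and only if (2) holds. By \eqref{eq:nil}, conditions (2) and (3) together therefore say that $K_0(\Nil(A))\to K_0(\Nil(B))$ is surjective. Sufficiency now follows from Propositions~\ref{prop:lift} and~\ref{prop:enlarge}.

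Conversely, let $\iota\colon\mods A\to\mods\Lambda$ be as in the definition, with $\iota\V=\J(N)$. Since $\iota\V$ is functorially finite in $\mods\Lambda$, the category $\V$ is functorially finite in $\mods A$. By Lemma~\ref{lem:serre}, condition (1) holds for $\theta=\theta_N\circ\iota$. The exact functor $\iota$ has a left adjoint, and this preserves projectives. Left adjoints compose, so the map which Lemma~\ref{lem:necessary} provides for $\iota\V\subseteq\mods\Lambda$ factors as
\[
K_0(\Nil(\Lambda))\to K_0(\Nil(A))\to K_0(\Nil(B)).
\]
Hence the second map is surjective.
\end{proof}

We conclude this section by making condition (3) explicit. It is automatic if $B$ has finite global dimension, since then $NK_1(B)=0$. The computation in characteristic zero below is the lowest-degree case of Goodwillie's theorem \cite{Goodwillie}.

\begin{proposition}\label{prop:trace}
Assume condition (2) of Theorem~\ref{thm:C}. Then condition (3) implies that $A\to B/[B,B]$ is surjective. The converse holds if $K$ has characteristic zero.
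\end{proposition}

\begin{proof}
For an algebra $R$, we have $R/[R,R]=R_{\mathrm{id}}\oplus R_{\mathrm{nil}}$. Here $R_{\mathrm{id}}\cong K\otimes K_0(\proj R)$ is spanned by the traces of idempotent matrices, and $R_{\mathrm{nil}}$ is the image of $\rad R$. The latter is also the set of traces of nilpotent matrices, so both summands are preserved by algebra homomorphisms. By (2), the map $A\to B/[B,B]$ is surjective if and only if $A_{\mathrm{nil}}\to B_{\mathrm{nil}}$ is. The trace defines a natural surjection $K_0(\Nil(R))\to R_{\mathrm{nil}}$, which proves the first statement.

In characteristic zero, $u\mapsto\tr\log u$ defines a natural homomorphism $NK_1(R)\to t\,(R/[R,R])[[t]]$. It suffices to show that it is an isomorphism onto $tR_{\mathrm{nil}}[t]$. Put $J=\rad R$. Since $J$ is nilpotent and $NK_1(R/J)=0$, the elements of $NK_1(R)$ are the classes $[\exp r]$ with $r\in tJ[t]$. Such a class is sent to $\tr r$, which identifies the image. By the Baker--Campbell--Hausdorff formula, the map $J[t]\to K_1(R[t])$ given by $r\mapsto[\exp r]$ is additive. It is also invariant under conjugation by the units of $R$, which span $R$. So it vanishes on $[R,J][t]$. Finally, $J\cap[R,R]=[R,J]$, because $R\to R/J$ splits. Thus $\tr r=0$ implies $[\exp r]=0$.
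\end{proof}

\section{Examples}

In this section, we illustrate Theorem~\ref{thm:C}, so $K$ is algebraically closed. The first two examples use the quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $\alpha_1,\alpha_2\colon1\to2$ and $\beta_1,\beta_2\colon2\to3$.

\begin{example}
Let $A$ be given by the relations $\beta_2\alpha_1=0=\beta_1\alpha_2$. This is the algebra of \cite[Example~4.9]{BH}. It is also known from Bondal's quiver, which Kuznetsov \cite{Kuznetsov} used to disprove the Jordan--H\"older property for derived categories. Setting $\alpha_1=a$, $\alpha_2=b^{-1}d$, $\beta_1=cb$ and $\beta_2=e$ identifies the category $\W$ of Theorem~\ref{thm:B} with $\mods A$. The modules $L$ and $L'$ become the modules $X_1$ and $X_2$ of \cite{BH}. They have dimension vector $(1,1,1)$ and are stable for $\theta=(1,0,-1)$.

The subcategory $\add X_1$ satisfies (1)--(3), in agreement with Theorem~\ref{thm:B}. The semisimple wide subcategory $\add(X_1\oplus X_2)$ considered in \cite{BH} satisfies (1) and (3), but not (2). So it is not even potentially $\tau$-perpendicular.
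\end{example}

\begin{example}
Condition (3) cannot be omitted. Let $A$ be given by the relations $\beta_1\alpha_2=\beta_2\alpha_1$ and $\beta_2\alpha_2=0$. Let $\V$ consist of the modules on which $\alpha_1$ and $\beta_1$ are isomorphisms. Normalizing these to be identities gives $\alpha_2=\beta_2=x$ with $x^2=0$, so $\V\simeq\mods K[x]/(x^2)$. Thus $\V$ is functorially finite, and it satisfies (1) by Lemma~\ref{lem:serre}. Its simple object has dimension vector $(1,1,1)$, so it satisfies (2). But $A_{\mathrm{nil}}=0$, since the quiver is acyclic, while $B_{\mathrm{nil}}\ne0$. By Proposition~\ref{prop:trace}, $\V$ is not potentially $\tau$-perpendicular.
\end{example}

\begin{example}
The conjecture fails even when $\V$ has just one simple object fewer than $\W$. Let $A$ have arrows $\alpha,\gamma_1,\gamma_2\colon1\to2$ and $\beta,\delta_1,\delta_2\colon2\to3$, with relations
\[
\beta\gamma_i=0=\delta_i\alpha\quad(i=1,2),\qquad\delta_1\gamma_2=0=\delta_2\gamma_1,\qquad\delta_1\gamma_1=\delta_2\gamma_2.
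\]
Let $L_1$ and $L_2$ be the projective modules at vertex $1$ over $A/(\gamma_1,\gamma_2,\delta_1,\delta_2)$ and $A/(\alpha,\beta)$, respectively. They have dimension vectors $(1,1,1)$ and $(1,2,1)$, and both are stable for $\theta=(1,0,-1)$.

We have $\rad P(1)=\rad L_1\oplus\rad L_2$, so for $i\ne j$ the syzygy of $L_i$ is $\rad L_j$. Now $\Hom(\rad L_j,L_i)=0$, and $\Hom(\rad L_j,L_j)$ is spanned by the inclusion, which extends to $P(1)$. Hence $L_1\oplus L_2$ has no self-extensions, and $\V=\add(L_1\oplus L_2)$ is a semisimple wide subcategory satisfying (1)--(3). By Theorem~\ref{thm:C}, it is potentially $\tau$-perpendicular. However, any weight which vanishes on $L_1$ and $L_2$ also vanishes on the simple module $S(2)\notin\V$, which is then semistable. By Theorem~\ref{thm:A}, $\V$ is not $\tau$-perpendicular in $\mods A$.
\end{example}

\end{document}
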